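\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathrm Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title{Abelian covers and the central index from a single quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among groups with at most \(n\) pairwise noncommuting elements, let
\(h(n)\) be the maximum of the abelian covering number and \(\zeta(n)\)
the maximum of the index of the centre. In two recent papers Lecomte
determined first \(\zeta\) and then \(h\). He found that
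\(h(n)=1+\sqrt{\zeta(n)}\) for \(n\ge3\), and that for \(n\ge9\) both
maxima are reached only in one isoclinism class of extraspecial
\(2\)-groups. We give a shorter proof, which obtains both functions and
these extremal groups in one induction. Each group is studied through a
single quotient. The central-index theorem is not assumed, and the proof
needs no centralizer descent, no theorem on coset covers and no
classification of pairs of alternating forms.
\end{abstract}

\section{Introduction}\label{sec:intro}

How far from abelian can a group be if it has at most \(n\) pairwise
noncommuting elements? Call a set of pairwise noncommuting elements a
\emph{clique}, and let \(\omega(G)\) be the largest size of a clique in
\(G\). Two measures of the distance from commutativity are the least
number \(a(G)\) of abelian subgroups that cover \(G\), and the index
\(z(G)=[G:\Z(G)]\). Neumann \cite{neumann} bounded \(z(G)\), and with it
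\(a(G)\), in terms of \(\omega(G)\). One may therefore define
\[
 h(n)=\max_{\omega(G)\le n}a(G),\qquad
 \zeta(n)=\max_{\omega(G)\le n}z(G).
\]

The problem of estimating \(h\) is due to Erd\H{o}s \cite{erdos}.
Both functions grow exponentially: the upper bound is Pyber's
\cite{pyber}, and the lower bound is an observation of Isaacs on
extraspecial groups \cite[p.~40]{bertram}. Lecomte found the growth rate
of \(h\) \cite{asymptotic}, its value for \(n\ge63\) \cite{eventual}, and
all values of \(\zeta\) \cite{index}. In \cite{cover} he completed the
computation of \(h\) and combined it with \cite{index} to obtain the
following theorem. Put \(B(n)=2^{\lfloor(n-1)/2\rfloor}\) and
\[
\begin{array}{c|cccc}
 n&1,2&3\le n\le6&7,8&n\ge9\\ \hline
 T(n)&1&n&10&1+B(n)
\end{array}.
\]

\begin{theorem}[The two profiles; Lecomte]\label{thm:main}
We have \(h(n)=T(n)\) for \(n\ge1\) and \(\zeta(n)=(T(n)-1)^2\) for
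\(n\ge3\). In particular \(h(n)=1+\sqrt{\zeta(n)}\) for \(n\ge3\).
If \(n\ge9\) and \(\omega(G)\le n\), then each of the equalities
\(a(G)=h(n)\) and \(z(G)=\zeta(n)\) holds if and only if \(G\) is
isoclinic to an extraspecial group of order
\(2^{1+2\lfloor(n-1)/2\rfloor}\).
\end{theorem}

Our purpose is to give a simpler proof of the whole statement.

\paragraph{Outline of the argument.}
We choose a quotient \(G/H\) that is symplectic, is a Frobenius group, or
has trivial Fitting subgroup (Section~\ref{sec:quotient}). In each case
several cosets of \(H\) are completely noncommuting with one another, so
their cliques can be joined. If \(H\) is nonabelian, every coset contains
a clique of size three. Then \(\omega(G)\) is large, and one estimate
serves for all three kinds of quotient, apart from a short supplement in
binary rank two (Section~\ref{sec:nonabelian}). If \(H\) is abelian, each
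coset has a clique and a cover of equal size, and we add these sizes
(Sections~\ref{sec:nonnilpotent} and~\ref{sec:primary}). A few small
configurations still need individual attention, but a paragraph or two
suffices for each. The bound on \(z(G)\) is obtained along the way, and for
\(2\)-groups it is a formal consequence of the bound on \(a(G)\).

\paragraph{Relation to the earlier proofs.}
The framework is Lecomte's. From \cite{cover} we take the widths of cosets,
scalar commutator forms, averaging over the symplectic group, and the use
of a minimal nonnilpotent quotient. From \cite{index} we take the
extension of a clique by a coset of an abelian subgroup. Smaller borrowings
are credited where they occur. No result of these papers is assumed.

There are four main changes. The index bounds in a coset are proved by a
direct induction (Lemma~\ref{lem:narrow}), in place of theorems on
irredundant coset covers. A double count (Lemma~\ref{lem:kernel}) replaces
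the separate treatments of odd nonabelian radicals, products of Sylow
subgroups and nonabelian affine kernels. A weighted Tur\'an inequality
(Lemma~\ref{lem:turan}) replaces the Baer--Suzuki descent and the
classification of nonsolvable groups of small clique number. Finally, the
exceptional \(2\)-groups are covered by counting, without determining
their commutator maps.

\paragraph{Results quoted.}
Besides textbook facts, we use three published results.
\begin{enumerate}
\item A group with \(\omega(G)<\infty\) is isoclinic to a finite group
(Neumann \cite{neumann}; see \cite[Theorem~1.1]{zarrin}).
\item A symplectic four-space over \(\F_q\), with \(q\) odd, has at most
\(q^2-q+1\) pairwise nonorthogonal vectors (Tallini \cite{tallini}; see
\cite{ceria}). We need only \(q=3\).
\item A finite group \(Q\) with trivial Fitting subgroup has at most
\(|Q|^{1/2}\) conjugacy classes (Guralnick and Robinson \cite{gr}).
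\end{enumerate}
The third depends on the classification of finite simple groups and is used
only in Lemma~\ref{lem:turan}. The proof in \cite{cover} also relies on
classification results for nonsolvable groups.

\paragraph{Conventions.}
An isoclinism identifies central quotients and derived subgroups compatibly
with commutators, so it preserves \(\omega\), \(a\) and \(z\). Hence all
groups below are finite. We write \(N=\omega(G)\). If \(x,y\) do not
commute, then \(x,y,xy\) is a clique, so \(N\ge3\) for nonabelian \(G\).
The function \(T\) is nondecreasing. It satisfies \(T(n)\ge n\) for
\(n\ge3\), with strict inequality for \(n\ge7\).

\section{Widths of cosets}\label{sec:cosets}

The \emph{width} \(\omega(X)\) of a subset \(X\subseteq G\) is the largest
size of a clique in \(X\). The next lemma and the first part of its
corollary are contained in \cite[Lemmas~2.2, 2.3 and Theorem~4.1]{index}.

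\begin{lemma}[Cosets of an abelian subgroup]\label{lem:abelian}
Let \(A\le G\) be abelian, let \(x\in G\), and put \(c=[A:C_A(x)]\).
\begin{enumerate}
\item[(i)] The coset \(xA\) has width \(c\) and is covered by \(c\)
abelian subgroups.
\item[(ii)] If \(c>1\), and \(Y=YA\) is a subset centralized by \(A\),
then \(\omega(Y\cup xA)\ge\omega(Y)+c\).
\end{enumerate}
\end{lemma}

\begin{proof}
The elements \(xa\) and \(xa'\) commute exactly when
\(a^{-1}a'\in C_A(x)\). This gives (i). For (ii), fix
\(a\in A\setminus C_A(x)\). In a maximum clique of \(Y\), multiply by
\(a\) those vertices that commute with \(x\). The result is still a clique
in \(Y\). Its vertices centralize \(A\) and do not commute with \(x\), so
they commute with no element of \(xA\).
\end{proof}

If a nonabelian group is covered by \(k\) abelian subgroups, the largest
has index at most \(k-1\), because they all contain the identity.

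\begin{corollary}[From abelian subgroups to the centre]\label{cor:centre}
Every abelian \(A\le G\) satisfies \(z(G)\le3^{(N-1)/3}[G:A]\).
If \(G\) is a nonabelian \(2\)-group, then \(z(G)\le B(N)(a(G)-1)\).
\end{corollary}

\begin{proof}
Start with \(A_0=U_0=A\). While \(A_j\) is not central in \(G\), choose
\(x\) not centralizing it, and put \(A_{j+1}=C_{A_j}(x)\),
\(U_{j+1}=\langle U_j,x\rangle\) and \(c_j=[A_j:A_{j+1}]\). Always
\(A_j\le\Z(U_j)\), so \(\omega(U_{j+1})\ge\omega(U_j)+c_j\) by
Lemma~\ref{lem:abelian}(ii). Thus \(\sum c_j\le N-1\), while
\(\prod c_j=[A:A\cap\Z(G)]\). The first claim follows from
\(c\le3^{c/3}\). For powers of two we have \(c\le2^{c/2}\), so in a
\(2\)-group the product is at most \(B(N)\). Now take \(A\) of index at
most \(a(G)-1\).
\end{proof}

The following lemma extends the argument of \cite[Lemma~4.2]{cover}.

\begin{lemma}[Abelian centralizers]\label{lem:ac}
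Elements with distinct abelian centralizers do not commute. If the elements
with nonabelian centralizer lie in a union of \(k\ge1\) abelian subgroups,
then \(a(G)\le N+k-1\).
\end{lemma}

\begin{proof}
If two elements with abelian centralizers commute, each centralizer
contains the other. So one element for each abelian centralizer gives a
clique. If these centralizers cover \(G\), then \(a(G)\le N\). Otherwise an
uncovered element extends the clique. There are then at most \(N-1\) of
them, and the \(k\) given subgroups complete the cover.
\end{proof}

The next two bounds are derived in \cite{index,cover} from theorems on
coset covers, the first from Tomkinson's \cite{tomkinson}. One induction
proves both.

\begin{lemma}[Narrow cosets]\label{lem:narrow}
Let \(H\le G\), let \(X=gH\) have width \(w\), and put
\(D=C_H(X)=\Z(H)\cap C_G(g)\). Then \([H:D]\le w!\), and
\([H:D]\le2^{w-1}\) if \(H\) is a \(2\)-group. In particular \(w\ge3\)
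when \(H\) is nonabelian.
\end{lemma}

\begin{proof}
We induct on \(w\). If \(w=1\), then \(D=H\). Let \(w\ge2\). As \(x\) runs
through a maximum clique of \(X\), the proper subsets \(xC_H(x)\) cover
\(X\). So for some \(x\) there is a maximal subgroup \(U\) of \(H\) with
\(C_H(x)\le U\) and \([H:U]\le w\). Let \(Y=yU\subseteq X\) be a coset
other than \(xU\), and put \(A=C_U(Y)\le\Z(U)\). Since
\(H=\langle U,x^{-1}y\rangle\), we have \(C_A(x)=D\). Put \(c=[A:D]\).
Then \(\omega(Y)\le w-c\). For \(c>1\) this is
Lemma~\ref{lem:abelian}(ii), and for \(c=1\) it holds because \(x\)
commutes with no element of \(Y\). By induction,
\[
 [H:D]=[H:U]\,[U:A]\,c\le w\,(w-c)!\,c\le w!.
\]
In a \(2\)-group the same product is at most
\(2\cdot2^{w-c-1}c\le2^{w-1}\).
\end{proof}

Our last tool sharpens the idea of \cite[Lemma~6.3]{cover}.

\begin{lemma}[Covering a subgroup from one coset]\label{lem:kernel}
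Let \(H\) be a nonabelian subgroup with a coset \(X\) of width \(w\).
Suppose that \(a(U)\le T(w)\) for every \(U\le H\) with
\(\omega(U)\le w\). Then \(H\) has an abelian subgroup of index \(I\), where
\[
 a(H)\le wI,\qquad I\le wT(w)/2,\qquad I\le2\cdot3^{w-3}.
\]
\end{lemma}

\begin{proof}
If \(w=3\), then \(H/\Z(H)\) is noncyclic of order at most six, so it is
\(C_2^2\) or \(S_3\). Lifting its cyclic subgroups gives \(I=2\) and
\(a(H)\le4\).

Let \(w\ge4\). Take \(A\) of largest order among the abelian subgroups of
\(H\) that are centralized by some \(x\in X\), and put \(I=[H:A]\).
For \(u\in H\) we have \(C_A(u)=C_A(xu)\), so
\(\omega(uA)=\omega(xuA)\le w\). Hence \(a(H)\le wI\) by
Lemma~\ref{lem:abelian}(i).

Let \(x_1,\dots,x_w\) be a maximum clique in \(X\), and put
\(U_j=C_H(x_j)\). Multiplication by \(x_j\) carries cliques of \(U_j\) to
cliques of \(X\). So \(a(U_j)\le T(w)\), and therefore
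\(|U_j|\le(T(w)-1)|A|\). Let \(P_j\) consist of the elements of \(X\) that
commute with \(x_j\) and with no other vertex. These commute with one
another, since a noncommuting pair could replace \(x_j\). Thus
\(x_j^{-1}P_j\) is a commuting subset of \(U_j\), and \(|P_j|\le|A|\).
Every element of \(X\) lies in some \(P_j\subseteq x_jU_j\) or in two of
the sets \(x_jU_j\). Consequently
\[
 2|H|\le\sum_{j=1}^w\bigl(|U_j|+|P_j|\bigr)\le wT(w)|A|.
\]
This is the first bound on \(I\), and it implies the second for \(w\ge5\).
If \(w=4\) and \(I\ge7\), the display gives
\(|U_j|\ge(\frac12-\frac17)|H|>\frac13|H|\) for some \(j\).
Then \(|H|\le2|U_j|\le6|A|\), a contradiction.
\end{proof}

\section{Symplectic spaces and the extremal examples}\label{sec:symplectic}

In a symplectic space, a clique is a set of pairwise nonorthogonal vectors.
A subspace is \emph{isotropic} if the form vanishes identically on it.
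The facts below are known. The binary clique number is due to Isaacs
\cite{bertram}, the bound \(pr+1\) to Chin \cite{chin}, and the
thirteen-point clique to Ceria, De Beule, Pavese and Smaldore \cite{ceria}.

\begin{lemma}[Symplectic cliques and covers]\label{lem:symplectic}
Let \(V\) be symplectic of dimension \(2r>0\) over \(\F_p\), with clique
number \(\sigma\).
\begin{enumerate}
\item[(i)] The least number of isotropic subspaces covering \(V\) is
\(p^r+1\).
\item[(ii)] We have \(\sigma\ge pr+1\), with equality if \(p=2\), if
\(r=1\), or if \((p,r)=(3,2)\). For \(p=3\) we also have \(\sigma\ge4r-1\).
\item[(iii)] We have \(p^r\le T(\sigma)-1\), strictly if \(p\) is odd and
\(\sigma\ge9\).
\end{enumerate}
\end{lemma}

\begin{proof}
Identify \(V\) with \(K^2\), where \(K=\F_{p^r}\) and the form is the trace
of the determinant. The \(p^r+1\) lines over \(K\) are isotropic. Fewer
subspaces cannot suffice, as each has at most \(p^r-1\) nonzero vectors.

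A plane has clique number \(p+1\). If \(X,Y\) are cliques in orthogonal
summands and \(y\in Y\), then \((X+y)\cup(Y\setminus\{y\})\) is a clique.
So \(\sigma-1\) is superadditive in \(r\), and \(\sigma\ge pr+1\).
Over \(\F_2\), a clique of even size has an invertible Gram matrix, so
\(\sigma\le2r+1\). Tallini's bound settles \((3,2)\). For \(K=\F_{27}\),
the thirteen vectors \((x,x^{-1})\) with \(\Nm x=1\) form a clique, because
\(\Tr(t^{-1}-t)=\Nm(1-t)\) whenever \(\Nm t=1\). Superadditivity now gives
\(\sigma\ge4r-1\) for \(p=3\).

Part (iii) is immediate when \(p=2\), \(r=1\) or \((p,r)=(3,2)\).
For \(p=3\) and \(r\ge3\) we have \(B(\sigma)\ge2^{2r-1}>3^r\).
For \(p\ge5\) and \(r\ge2\) we have
\(B(\sigma)\ge2^{\lfloor pr/2\rfloor}>p^r\). To see the last inequality,
check \(r=2,3\) and write any larger \(r\) as a sum of twos and threes.
\end{proof}

Suppose that \(|G'|=p\), and that the commutator makes \(G/\Z(G)\) a
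symplectic space as above. Then
\begin{equation}\label{eq:model}
 \omega(G)=\sigma,\qquad a(G)=p^r+1,\qquad z(G)=p^{2r},
\end{equation}
and \(G\) is isoclinic to an extraspecial group of order \(p^{1+2r}\).

For each \(n\ge3\) there is a group with \(\omega(G)\le n\),
\(a(G)=T(n)\) and \(z(G)=(T(n)-1)^2\). For \(n\ge9\), use
\eqref{eq:model} with \(p=2\) and \(r=\lfloor(n-1)/2\rfloor\). For
\(n=7,8\), use \((p,r)=(3,2)\). For \(3\le n\le6\), take the unitriangular
group \(\mathrm{UT}_3(\F_{n-1})\). Its central quotient is \(\F_{n-1}^2\),
and two elements commute exactly when their images lie on a common line.

\section{Reduction to one quotient}\label{sec:quotient}

Call a nonabelian group \emph{subextremal} if \(a(G)\le T(N)\) and
\(z(G)\le(T(N)-1)^2\), with both inequalities strict when \(N\ge9\).

\begin{proposition}[The upper bounds]\label{prop:upper}
Every finite nonabelian group is subextremal or isoclinic to an
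extraspecial \(2\)-group.
\end{proposition}

The proof occupies Sections~\ref{sec:quotient}--\ref{sec:primary} and is by
induction on \(N\). Both alternatives imply \(a(G)\le T(N)\), so we may use
\(a(U)\le T(\omega(U))\) whenever \(\omega(U)<N\). Either of the following
conditions makes \(G\) subextremal:
\begin{gather}
 a(G)\le N\quad\text{and}\quad z(G)\le(N-1)^2;\tag{C1}\label{C1}\\
 N\ge9,\quad a(G)\le B(N)\quad\text{and}\quad z(G)<B(N)^2.\tag{C2}\label{C2}
\end{gather}
By Corollary~\ref{cor:centre}, the last inequality in \eqref{C2} follows
from the preceding one when \(G\) is a \(2\)-group. It also holds if \(G\)
has an abelian subgroup of index less than
\[
 J(N)=B(N)^2\,3^{-(N-1)/3}.
\]
We have \(B(2k-1)=B(2k)\) and \(J(2k-1)>J(2k)\). So a nondecreasing
function of \(N\) need only be compared with \(B\) or \(J\) at even \(N\).
Adding two to \(N\) doubles \(B\) and multiplies \(J\) by more than
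\(1.92\). We shall also use
\[
 B(N)\ge2^{N/2-1},\qquad J(N)>\tfrac13(8/3)^{N/3},
\]
and the values \(J(12)>18\), \(J(16)>67\), \(J(18)>129\), \(J(22)>479\).

\subsection{Quotients with trivial Fitting subgroup}

When \(H\lhd G\) and \(y\in G/H\), write \(w(y)\) for the width of the
corresponding coset, the \emph{fibre} over \(y\). The next proof begins
with the Caro--Wei form of Tur\'an's theorem \cite{alon-spencer}.

\begin{lemma}[A weighted Tur\'an bound]\label{lem:turan}
Let \(H\lhd G\) be abelian, and suppose that \(Q=G/H\) has trivial Fitting
subgroup. If \(W\) is the largest width of a fibre, then \(|Q|W\le N^2\).
In particular \(|Q|\le\omega(Q)^2\).
\end{lemma}

\begin{proof}
Order \(G\) at random, and keep each element that comes first in its own
centralizer. The kept elements form a clique. If \(g\) lies over \(y\),
then \(|C_G(g)|\le|C_Q(y)||C_H(g)|\) and \(w(y)=[H:C_H(g)]\). Taking
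expectations gives
\[
 N\ge\sum_{g\in G}\frac1{|C_G(g)|}\ge\sum_{y\in Q}\frac{w(y)}{|C_Q(y)|}.
\]
Let \(w(y_0)=W\). Then \(w(y)w(y^{-1}y_0)\ge W\) for all \(y\), so the
geometric mean of the numerators is at least \(\sqrt W\). The geometric
mean of the denominators is at most their arithmetic mean. The latter is the
number of conjugacy classes of \(Q\), which is at most \(\sqrt{|Q|}\) by
Guralnick and Robinson. The inequality of the means now gives
\(N\ge\sqrt{|Q|W}\). For the last claim, apply this to the group \(Q\) and
its trivial subgroup.
\end{proof}

\subsection{The choice of quotient}

Let \(\xi:G'\to\F_p\) be a nonzero homomorphism that kills \([G',G]\).
Such a map exists whenever \(G\) has a nonabelian \(p\)-group as a quotient.
The \emph{scalar form} \(b(x,y)=\xi([x,y])\) is alternating and additive in
each variable. Its radical \(H\) contains \(G'\Z(G)\), and \(G/H\) is a
symplectic space over \(\F_p\), whose dimension \(2r\) is the \emph{rank}
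of \(b\). Lifts of nonorthogonal vectors do not commute.

\begin{lemma}[Three kinds of quotient]\label{lem:quotient}
A nonabelian group \(G\) has a quotient \(Q=G/H\) of one of these kinds.
\begin{enumerate}
\item[(a)] \(H\) is the radical of a scalar form. Moreover, either \(G\) is
nilpotent, or \(N\ge21\) and \(H\) is nonabelian.
\item[(b)] \(Q=M\rtimes L\) is a Frobenius group, where \(M\) is the
additive group of \(\F_m\) and \(1\ne L\le\F_m^\times\) acts irreducibly.
\item[(c)] \(Q\) has trivial Fitting subgroup and \(\omega(Q)\ge21\).
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that \(G\) is not nilpotent. Let \(R\) be a nonnilpotent
quotient of least order. Its proper quotients are nilpotent, so it has a
unique minimal normal subgroup \(M\) and trivial Frattini subgroup.

If \(M\) is nonabelian, then \(R\) has trivial Fitting subgroup. Were
\(\omega(R)\le20\), Lemma~\ref{lem:turan} would give \(|R|\le400\), so
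\(M\) would be \(A_5\), \(\mathrm{PSL}_2(7)\) or \(A_6\). But \(A_5\le A_6\)
has \(5+10+6\) abelian centralizers, and \(\mathrm{PSL}_2(7)\) has \(21\)
centralizers that are cyclic of order four. This contradicts
Lemma~\ref{lem:ac}, so (c) holds. (The bound \(21\) for nonsolvable groups
is Endimioni's \cite{endimioni}.)

Let \(M\) be abelian, of order \(m=p^d\). Then \(R=M\rtimes L\), where
\(L\) is nilpotent and acts faithfully and irreducibly. Hence
\(p\nmid|L|\). If \(L\) is abelian, Schur's lemma gives (b). Otherwise
\(G\) has a scalar form. Its radical contains \(G'\), which maps onto the
nonabelian group \(M\rtimes L'\). It remains to show that
\(\omega(R)\ge21\).

Suppose not. An element \(1\ne x\in\Z(L)\) fixes no nonzero vector of
\(M\), so \(xM\) is a clique and \(m\le20\). As \(L\) is nonabelian,
\(m\in\{4,8,9,16\}\), and \(|L|\) is divisible by the cube of a prime.
The odd part of \(|\mathrm{GL}_4(2)|\) is \(3^2\cdot5\cdot7\), so \(m=9\).
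Then \(L\) is a nonabelian \(2\)-subgroup of \(\mathrm{GL}_2(3)\), and it
contains \(Q_8\) or \(D_8\). The group \(\F_3^2\rtimes Q_8\) has \(27\)
cyclic subgroups of order four. The group \(\F_3^2\rtimes D_8\) has nine of
order four and twelve of order six. Each is the centralizer of its
generators, and Lemma~\ref{lem:ac} again gives a contradiction.
\end{proof}

Fix such a quotient and put \(q=|Q|\). When \(G\) is nilpotent, we use (a),
with \(p\) odd if possible and with \emph{least rank} for this \(p\).
If then \(p=2\) or \(H\) is abelian, all other Sylow subgroups are abelian,
and we replace \(G\) by its Sylow \(p\)-subgroup.

\subsection{The total width}

Let \(\sigma\) be the symplectic clique number in (a), \(m+1\) in (b), and
\(\omega(Q)\) in (c). There are \(\sigma\) fibres such that elements of
different fibres never commute, so their widths add up to at most \(N\).
In (b) we may take any one nonidentity element from \(M\) and from each of
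the \(m\) conjugates of \(L\).

Choose a generator of least width in each nontrivial cyclic subgroup of
\(Q\), and let \(\Sigma\) be the sum of these widths. Subgroups covering the
chosen fibres cover all of \(G\setminus H\), since every element outside
\(H\) has a power, with exponent prime to \(|G|\), in a chosen fibre.
If \(H\) has an abelian subgroup of index \(I\), splitting each fibre into
\(I\) cosets gives
\begin{equation}\label{eq:cover}
 a(G)\le a(H)+I\Sigma
\end{equation}
by Lemma~\ref{lem:abelian}(i). We claim that
\begin{equation}\label{eq:total}
 \Sigma\le(\lambda-1)\frac N\sigma,\qquad q\le(T(\sigma)-1)^2,\qquad
 \text{where}\quad
 \lambda=\begin{cases}\sigma+1,&\sigma\le4,\\2^{\sigma-1},&\sigma\ge5.\end{cases}
\end{equation}
Note that \((T(\sigma)-1)^2\le\frac{81}{64}2^{\sigma-1}\).

In (a), the bound on \(q\) is Lemma~\ref{lem:symplectic}(iii). The
symplectic group is transitive on nonzero vectors. Averaging over the
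images of a maximum clique therefore shows that
\begin{equation}\label{eq:mean}
 \text{the mean of \(w(y)\) over \(y\ne0\) is at most \(N/\sigma\).}
\end{equation}
The number of lines is \((q-1)/(p-1)\), which is at most \(\lambda-1\).

In (b), we have \(q\le m(m-1)\). Let \(u\) and \(s\) be the largest widths
over nonidentity elements of \(M\) and of \(L\). Let \(\ell_0\le m-1\) and
\(\ell\le(m-1)/2\) be the numbers of nontrivial cyclic subgroups of \(M\)
and of \(L\). Conjugate fibres have equal widths, so
\begin{equation}\label{eq:frobenius}
 u+ms\le N,\qquad \Sigma\le\ell_0u+\ell ms.
\end{equation}
Thus \(\Sigma\le N\) for \(m=3\). For \(m\ge4\) we have
\(\Sigma\le(m-1)N\), which suffices because \(m^2\le2^m\).

In (c), Lemma~\ref{lem:turan} gives \(q\le\sigma^2\). So
\(\Sigma\le(\sigma^2-1)N\), and \(\sigma^3\le2^{\sigma-1}\) for
\(\sigma\ge21\). This proves \eqref{eq:total}.

\paragraph{Case map.}
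The remaining work is divided as follows.
\begin{center}
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{@{}llll@{}}
\hline
Kernel \(H\) & Quotient & Main tool & Section\\ \hline
Nonabelian & Any & Lemmas~\ref{lem:narrow} and~\ref{lem:kernel} & \ref{sec:nonabelian}\\
Abelian & (b) or (c) & \eqref{eq:frobenius} or Lemma~\ref{lem:turan} & \ref{sec:nonnilpotent}\\
Abelian & (a), \(r=1\) & Lemma~\ref{lem:ac} & \ref{sec:rank-two}\\
Central & (a), \(r\ge2\) & A second scalar form & \ref{sec:central}\\
Abelian, noncentral & (a), \(r\ge2\) & \eqref{eq:mean} or Lemma~\ref{lem:narrow} & \ref{sec:odd}, \ref{sec:binary}\\ \hline
\end{tabular}
\end{center}

\section{A nonabelian kernel}\label{sec:nonabelian}

Suppose that \(H\) is nonabelian. We verify \eqref{C2}. The narrowest of the
\(\sigma\) fibres has width \(w\) with \(3\le w\le N/\sigma\), so
\(N\ge9\). By induction, Lemma~\ref{lem:kernel} applies. It gives an
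abelian subgroup of index \(qI\) in \(G\). With \eqref{eq:cover} and
\eqref{eq:total} it also gives
\begin{equation}\label{eq:nonabelian}
 a(G)\le I\Bigl(w+(\lambda-1)\frac N\sigma\Bigr)\le\frac{I\lambda N}\sigma.
\end{equation}

\paragraph{At least four fibres.}
Let \(\sigma\ge4\). It suffices to prove the numerical inequalities
\[
 I\lambda N/\sigma\le B(N),\qquad qI<J(N)
 \qquad\text{for }I=2\cdot3^{w-3}\text{ and }N\ge\sigma w.
\]
Passing from \((w,N)\) to \((w+1,N+4)\), with \(N\ge12\), multiplies the
left sides by at most \(4\) and \(3\), and the right sides by at least
\(4\) and \(3\). Since \(N-4(w-3)\ge3\sigma\), we may assume \(w=3\) and
\(I=2\).

For \(\sigma=4\) it is enough to test \(N=12\), where \(30\le B(12)\) and
\(2q\le18<J(12)\). For \(\sigma=5\) we test \(N=16\), where
\(512/5\le B(16)\) and \(2q\le32<J(16)\). For \(\sigma\ge6\) we use the
general lower bounds for \(B\) and \(J\), for which the worst case is
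\(N=3\sigma\). There
\[
 3\cdot2^\sigma\le2^{3\sigma/2-1},\qquad
 \tfrac{81}{64}\,2^\sigma<\tfrac13(8/3)^\sigma.
\]

\paragraph{Three fibres and \(N\ge21\).}
If \(\sigma=3\), we are in (a) with \(p=2\) and \(q=4\). Put
\(n=\lfloor N/3\rfloor\). Then \(I\le nT(n)/2\) and \(a(G)\le I(n+N)\).
For \(N=22,24,26\) the bounds on \(I\) are \(35,40,40\), and those on
\(a(G)\) are \(1015,1280,1360\). So \(a(G)\le B(N)\) and \(4I<J(N)\).
Adding six to \(N\) multiplies each bound by less than four, and \(B\) and
\(J\) by more than seven.

\paragraph{Three fibres and \(N\le20\).}
Now \(G\) is a \(2\)-group, and we adapt \cite[Section~5.1]{cover}.
Let \([H:\Z(H)]=2^k\), so that \(k\ge2\). By Lemma~\ref{lem:narrow}, each
of the three fibres has width at least \(k+1\), and at least \(k+2\) if it
does not centralize \(\Z(H)\). If \(\Z(H)=\Z(G)\), then
\(N\ge3k+3\ge2k+5\), so \(a(G)\le z(G)=2^{k+2}\le B(N)\).

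Otherwise at most one of the three fibres centralizes \(\Z(H)\), and
\(N\ge3k+5\). Lifts of the cyclic subgroups of \(H/\Z(H)\) are abelian.
They give \(a(H)<2^k\) and an abelian subgroup of index \(2^{k-1}\) in
\(H\). So \(a(G)<2^{k-1}(N+2)\) by \eqref{eq:cover}. This last quantity is
at most \(B(N)\) for \((k,N)=(2,12)\) and \((3,14)\). The inequality
persists under \(N\mapsto N+2\) and under \((k,N)\mapsto(k+2,N+6)\).

\medskip
From now on \(H\) is abelian. Thus \(w(y)=[H:C_H(g)]\) for any lift \(g\)
of \(y\), and \(a(G)\le1+\Sigma\). If \(y,y'\) generate \(Q\), then an
element of \(H\) commuting with their lifts is central, so
\begin{equation}\label{eq:two-generators}
 z(G)\le q\,w(y)\,w(y').
\end{equation}

\section{Nonnilpotent groups with an abelian kernel}\label{sec:nonnilpotent}

\paragraph{Trivial Fitting subgroup.}
In case (c) we have \(N\ge21\), and Lemma~\ref{lem:turan} gives
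\(a(G)\le qW\le N^2\le B(N)\). If \(W=1\), then \(H\) is central and
\(z(G)\le N^2<B(N)^2\). If \(W\ge2\), the abelian subgroup \(H\) has index
\(q\le N^2/2<J(N)\). So \eqref{C2} holds.

\paragraph{A Frobenius quotient.}
In case (b), \(L\) is cyclic and maximal in \(Q\), so two conjugates of a
generator of \(L\) generate \(Q\). By \eqref{eq:frobenius} and
\eqref{eq:two-generators},
\[
 z(G)\le m(m-1)s^2<(N-1)^2.
\]
For \(a(G)\) we distinguish \(s=1\) from \(s\ge2\), as in \cite{cover}.

If \(s=1\), then \(H\) is central, and the \(m\) conjugates of \(L\) have
abelian preimages. Let \(K\) be the preimage of \(M\). It has a maximum
clique avoiding \(H\), so \(\omega(K)\le N-m\). Induction gives
\(a(G)\le m+T(N-m)\). Since \(m\ge3\), the table of \(T\) shows that this is
at most \(T(N)\), and strictly less for \(N\ge9\).

If \(s\ge2\), then \(N\ge2m+1\), and \eqref{eq:frobenius} gives
\[
 a(G)\le1+(m-1)(u+ms/2)\le1+(m-1)(N-m)\le1+(N-1)^2/4.
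\]
This is at most \(B(N)\) for \(N\ge11\). For \(N\le10\) we have
\(m\in\{3,4\}\) and \(\ell=1\). If \(m=3\), then \(N\ge7\) and
\(a(G)\le1+u+3s\le N+1\). If \(m=4\), then \(N\ge9\), \(u\le2\) and
\(a(G)\le1+3u+4s\le15\). In every case \(G\) is subextremal.

\section{\texorpdfstring{\(p\)}{p}-groups with an abelian radical}\label{sec:primary}

We are left with a \(p\)-group \(G\) and a scalar form \(b\) of least rank
\(2r\), whose radical \(H\) is abelian. Write \(V=G/H\). Since
\(\Z(G)\le H\), the radical is central exactly when \(H=\Z(G)\).

\subsection{Rank two}\label{sec:rank-two}

If \(r=1\) and \(x\notin H\), then \(C_G(x)\le\langle x\rangle H\). So
\(C_G(x)=\langle x\rangle C_H(x)\) is abelian, and Lemma~\ref{lem:ac} with
\(k=1\) gives \(a(G)\le N\). The two narrowest vertices of a clique of size
\(p+1\) generate \(V\). By \eqref{eq:two-generators},
\(z(G)\le(pN/(p+1))^2\le(N-1)^2\). Thus \eqref{C1} holds. From now on
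\(r\ge2\).

\subsection{A central radical}\label{sec:central}

Let \(H=\Z(G)\). Then \(G\) has class two, and \(G'\) is elementary abelian,
of order \(p^e\) say. If \(e=1\), then \eqref{eq:model} and
Lemma~\ref{lem:symplectic}(iii) give the conclusion of
Proposition~\ref{prop:upper}. So let \(e\ge2\). We call vectors or
subspaces of \(V\) \emph{commuting} if their lifts commute.

Each nonzero functional on \(G'\) defines a scalar form, and all these forms
are nondegenerate on \(V\) because \(r\) is least. Hence the commutators of
any noncentral element fill \(G'\), and its centralizer has index \(p^e\).
The centralizers of a maximum clique cover \(G\), so \(N>p^e\).

If \(r=2\), the proper centralizers have dimension at most two in \(V\) and
are therefore abelian. Lemma~\ref{lem:ac} gives \(a(G)\le N\), and
\(z(G)=p^4\le(N-1)^2\). So \eqref{C1} holds.

Let \(r\ge3\). The following clique is built as in
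\cite[Section~5.3]{cover}. Take a scalar form \(b'\) independent of \(b\),
and write \(b'(u,v)=b(\varphi u,v)\). The operator \(\varphi\) is not
scalar, so some \(u\) and \(\varphi u\) are independent. Hence there is a
plane \(E\ni u\) on which \(b\) vanishes and \(b'\) does not. Take a
\(b\)-clique of size \(p(r-2)+1\) in \(E^\perp/E\), and represent each vertex
by a vector that is \(b'\)-orthogonal to \(E\). Add to each representative
the \(p+1\) vertices of a \(b'\)-clique in \(E\). Any two of the resulting
vectors are separated by \(b\) or by \(b'\), so
\begin{equation}\label{eq:plane}
 N\ge(p+1)\bigl(p(r-2)+1\bigr)\ge9.
\end{equation}

The lines of \(V\) give \(a(G)\le(p^{2r}-1)/(p-1)\). By \eqref{eq:plane},
this is at most \(B(N)\) for \((p,r)=(2,5)\) and \((3,4)\). The same holds
for \(r=3\) and \(p\ge5\), where \(p^6<2^{3p}\le B(N)\). Raising \(r\) by one
multiplies the number of lines by at most \(p^2+1\), and the lower bound for
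\(B(N)\) by \(2^{p(p+1)/2}\). There remain the pairs
\[
 (p,r)=(2,3),\ (3,3),\ (2,4),\qquad\text{with }N\ge9,\ 16,\ 15
 \text{ respectively}.
\]
In all cases, including these, \(p^r<B(N)\), so \(z(G)<B(N)^2\). For
\eqref{C2} we need \(a(G)\le B(N)\) in the three exceptions. We may assume
that the lines do not suffice. As \(N>p^e\), this leaves \(e=2\) for
\((3,3)\); \(N\le12\) and \(e\le3\) for \((2,3)\); and \(N\le16\) and
\(e\le3\) for \((2,4)\).

\paragraph{Dimension six, \(e=2\).}
We use a standard device from the theory of pairs of alternating forms
(compare \cite{scharlau}). The operator \(\varphi\) is self-adjoint for
\(b\), and \(b(\varphi^ju,u)=0\) for all \(j\), since \(b\) and \(b'\) are
alternating. So every subspace \(\F_p[\varphi]u\) is isotropic for both
forms. It is therefore commuting, and has dimension at most three. The
characteristic polynomial of \(\varphi\) is \(f^2\), where \(f(t)\) is the
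Pfaffian of \(tb-b'\), made monic. This cubic has no root in \(\F_p\), so it
is irreducible. The bound on the dimension forces \(f(\varphi)=0\). Thus
\(V\) is a plane over the field \(\F_p[\varphi]\) of order \(p^3\), and its
lines give \(a(G)\le p^3+1\le B(N)\).

\paragraph{Dimension six, \(p=2\), \(e=3\).}
Let \(C_1,\dots,C_N\le V\) be the centralizers of the vertices of a maximum
clique. Each has seven nonzero vectors, and together they cover all \(63\).
Call a nonzero vector \emph{shared} if it lies in at least two \(C_i\).
The shared vectors account for at most \(2(7N-63)\) incidences. The unshared
vectors of \(C_i\) commute, since a noncommuting pair could replace the
\(i\)-th vertex. So if \(C_i\) is not commuting, it has at least four shared
vectors. This happens for at most \(\lfloor7(N-9)/2\rfloor\) indices \(i\).
Every \(C_i\) is the union of three commuting planes through its vertex, so
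\[
 a(G)\le N+2\lfloor7(N-9)/2\rfloor.
\]
For \(N=9,10,11,12\) this is \(9,16,25,32\), in each case at most \(B(N)\).

\paragraph{Dimension eight, \(p=2\).}
We repeat the greedy argument of \cite[Lemma~5.4]{cover}. Each nonzero
vector lies in \(d=2^{7-e}-1\) commuting planes. There are \(85d\) such
planes, and each meets at most \(3d\) of them nontrivially. So we can choose
sixteen that meet pairwise in zero. Among the other \(207\) nonzero vectors,
remove commuting pairs until only a clique is left. Then
\(a(G)\le16+(207+16)/2<128=B(N)\).

\subsection{A noncentral radical for odd \texorpdfstring{\(p\)}{p}}\label{sec:odd}

The vectors of width one are those that centralize \(H\). They form a proper
subspace, so more than two thirds of the nonzero vectors have width at
least \(p\ge3\). By \eqref{eq:mean}, \(N>7\sigma/3\). Also
\(a(G)\le1+\Sigma\le2^{\sigma-1}N/\sigma\).

If \((p,r)=(3,2)\), then \(\sigma=7\) and \(N\ge17\). It suffices to observe
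that \(64\cdot18/7<B(18)\) and \(q=81<J(18)\). Otherwise \(\sigma\ge11\) and
\(q\le2^{\sigma-1}\). The general lower bounds for \(B\) and \(J\), at
\(N=7\sigma/3\), reduce \eqref{C2} to
\[
 \tfrac76\,2^\sigma\le2^{7\sigma/6-1},\qquad
 2^{\sigma-1}<\tfrac13(8/3)^{7\sigma/9}.
\]
Both hold for \(\sigma\ge11\), since \((8/3)^{7/9}>2.14\).

\subsection{A noncentral radical for \texorpdfstring{\(p=2\)}{p=2}}\label{sec:binary}

Let \(x\in V\) have the largest width, \(2^t\), so that \(t\ge1\) and
\(a(G)<2^{2r+t}\). The preimage \(K\) of \(\langle x\rangle\) is nonabelian.
Its centre \(A\) is the centralizer in \(H\) of a lift of \(x\), so
\([K:A]=2^{t+1}\). By Lemma~\ref{lem:narrow}, every coset of \(K\) has width
at least \(t+2\), and at least \(t+3\) if it does not centralize \(A\).
A clique in \(x^\perp/\langle x\rangle\) gives \(2r-1\) cosets of \(K\) whose
cliques can be joined. Hence
\[
 N\ge(2r-1)(t+2)\ge9.
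\]
If \(N\ge4r+2t+1\), then \(a(G)<B(N)\) and \eqref{C2} holds. The difference
between these two lower bounds is \((2r-3)t-3\). So only \(r=2\) remains,
with \(t=1\) and \(N\in\{9,10\}\), or with \(t=2\) and \(N=12\).

In both cases \(N\le3(t+2)+1\), so at least two of the three cosets
centralize \(A\). They generate the preimage \(P\) of \(x^\perp\). Thus
\(A\le\Z(P)\) and \(\omega(P)\ge N-1\). By Lemma~\ref{lem:abelian}(ii),
\(A\) must be central in \(G\). Therefore
\[
 [H:\Z(G)]=2^t.
\]

\paragraph{The case \(t=2\) does not occur.}
Suppose that \(0\ne u\in x^\perp\) has width one. Then \(u+x\) has width
four. By Lemma~\ref{lem:abelian}(ii), applied to \(H\) and the fibre over
\(u\), the coset of \(K\) containing these two fibres has width at least
five. This gives \(N\ge5+4+4\), a contradiction. So the subspace of vectors
of width one meets \(x^\perp\) trivially, and has at most one nonzero vector.

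Next we find two nonorthogonal vectors of width four. If \(u\ne0\) has width
one, take \(x\) and \(x+u\). Suppose there is no such \(u\). A vector of
width two centralizes one of the subgroups strictly between \(\Z(G)\) and
\(H\), of which there are at most three. Their centralizers in \(V\) are
proper subspaces meeting pairwise in zero, so they contain at most nine
nonzero vectors. At least six vectors therefore have width four, too many to
be pairwise orthogonal.

Extend the two vectors to a clique of size five in \(V\). Its widths add up
to at least \(4+4+2+2+1=13\), contrary to \(N=12\).

\paragraph{The case \(t=1\).}
Here \(\bar G=G/\Z(G)\) has order \(32\), and we need \(a(G)\le16\).
Let \(G_0\) be a subgroup of index two containing \(C_G(H)\). For
\(g\notin G_0\) we have \(g^2\in C_H(g)=\Z(G)\). So every element of
\(\bar G\setminus\bar G_0\) is an involution. It follows that \(\bar G_0\) is
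abelian and is inverted by these elements. If \(\bar G_0\) had an element of
order four, \(G\) would map onto \(D_8\) and have a scalar form of rank two.
Hence \(\bar G\cong\F_2^5\), and \(G'\) is central and elementary abelian.
Moreover \(|G'|\ge4\), since \(\xi\) kills \([H,G]\ne1\).

Suppose that \(|G'|=4\). Cover \(V\) by five isotropic planes. Each lifts to
a three-space in \(\bar G\) on which the commutator takes values in
\(\ker\xi\cong\F_2\). This alternating form has a nonzero radical vector,
and the three planes through that vector lift to abelian subgroups. So
\(a(G)\le15\).

Suppose that \(|G'|\ge8\), and take three independent scalar forms. Their
seven nonzero combinations have rank four, so each has exactly one nonzero
radical vector in \(\bar G\). Any other nonzero vector gives three
independent functionals when paired by the three forms. Its centralizer thus
has dimension at most two and is abelian. Lemma~\ref{lem:ac} with \(k=7\)
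gives \(a(G)\le N+6\le16\).

This completes the proof of Proposition~\ref{prop:upper}.\qed

\section{The two profiles}\label{sec:profiles}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For \(n\le2\) only abelian groups occur, so \(h(n)=1\). Let \(n\ge3\).
An extraspecial group of order \(2^{1+2r}\) has \(N=2r+1\), \(a=2^r+1\) and
\(z=4^r\). Together with Proposition~\ref{prop:upper}, this shows that every
group with \(N\le n\) satisfies \(a(G)\le T(n)\) and
\(z(G)\le(T(n)-1)^2\). The examples of Section~\ref{sec:symplectic} attain
both bounds.

Let \(n\ge9\), and suppose that \(G\) attains one of them. Then
\(T(N)=T(n)\), so \(N\ge9\) and \(G\) is not subextremal. It is therefore
isoclinic to an extraspecial group of order \(2^{1+2r}\), and
\eqref{eq:model} forces \(2^r=B(n)\). Conversely, by \eqref{eq:model}, every
group in this isoclinism class has clique number at most \(n\) and attains
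both bounds.
\end{proof}

\end{document}
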